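\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gep}{Gep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The mirror of a family of Calabi-Yau threefolds without maximal unipotent monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rohde's family of Calabi-Yau threefolds with one modulus has no point of maximal unipotent monodromy. Garbagnati and van Geemen asked whether it is nevertheless the mirror of a family with $h^{1,1}=1$ and $h^{2,1}=73$. We give such a family. Its members are Calabi-Yau categories attached to fibrations in cubic fourfolds. For each of them, a connected component of the space of Bridgeland stability conditions of Gepner type covers exactly the space of periods of Rohde's threefolds. Thus the solutions of the Picard-Fuchs equation are central charges, over the whole moduli space.
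\end{abstract}

\maketitle

Rohde \cite{R} found Calabi-Yau threefolds $X_\lambda$ with $h^{1,1}=73$ and $h^{2,1}=1$ whose moduli space has no point of maximal unipotent monodromy. Garbagnati and van Geemen \cite{GvG} computed their Picard-Fuchs equation. They asked whether this family has a mirror, and what the solutions of the equation would mean for it. A mirror in the usual sense cannot exist, because an ample class on it would produce a maximal unipotent monodromy. Further families with this defect are given in \cite{CvS}.

In this paper we find the mirror among Calabi-Yau categories. It is the non-trivial part $\cA$ of the derived category of a fivefold fibred over $\PP^1$ in cubic fourfolds. These fivefolds depend on $73$ parameters, and $\cA$ has the Hochschild homology of a Calabi-Yau threefold with $h^{1,1}=1$, $h^{2,1}=73$. Following Bridgeland \cite{B3}, we look for the K\"ahler moduli of $\cA$ in its space of stability conditions. They have an intrinsic description: they are the stability conditions for which a natural autoequivalence raises all phases by $2/3$. The main result, Theorem \ref{main}, determines the central charges on a connected component of this locus, for every smooth fivefold in the family. They are precisely the multiples of the periods of the $X_\lambda$.

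Fano varieties of higher dimension were proposed as mirrors of rigid threefolds in \cite{CDP}, see also \cite{BB}. Sheridan and Smith \cite{SS} treat homological mirror symmetry for such pairs, and we explain the relation with our categories in section \ref{fuk}. Stability conditions of Gepner type were introduced by Toda \cite{T}. They were recently constructed for projective hypersurfaces by Aravena, Liu and Tevelev \cite{ALT}, see also Wu \cite{W}. There one obtains a single stability condition, up to rescaling. From these papers, and from \cite{Li}, we take the strategy of forming products and then restricting to linear sections. Products with quiver categories are the tool used in \cite{ALT}. What we add is to start from a K3 surface on which the Gepner conditions move in a family, and to show that the resulting family on $\cA$ cannot be continued any further. Non-geometric symmetries of K3 surfaces of the kind we use appear in physics in \cite{HIS}.

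We treat only the family of \cite{GvG}. We do not prove that its whole monodromy group comes from autoequivalences of $\cA$, and the application to Fukaya categories depends on the foundational assumptions of \cite{SS}.

\section{The threefolds and their mirror categories}

\subsection{The periods}\label{periods}
Let $\xi=e^{2\pi i/3}$, $\vartheta=\xi-\bar\xi$ and $\cE=\ZZ[\xi]$, and let $\Tr$ be the trace of $\QQ(\xi)$ over $\QQ$. For $\lambda\neq0,1$ consider the genus two curve
$$
C_\lambda\,:\quad y^3=x(x-1)(x-\lambda)^2 .
$$
By \cite{GvG}, Proposition 2.2, the local systems $H_3(X_\lambda,\QQ)$ and $H_1(C_\lambda,\QQ)$ are isomorphic, and the periods of a suitable holomorphic three form $\Omega_\lambda$ are those of $dx/y$. The isomorphism comes from a tensor product with a fixed polarised Hodge structure, so it respects the intersection forms up to a rational factor. The periods solve the equation
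\begin{equation}\label{pf}
\lambda(1-\lambda)u''+(1-2\lambda)u'-\tfrac29u=0 .
\end{equation}

Fix $\lambda_0$ and put $H=H_1(C_{\lambda_0},\ZZ)$. Let $\xi$ act on $H$ through $y\mapsto\bar\xi y$, so that integration of $dx/y$ is $\cE$-linear. The intersection form is $\pm\Tr(h/\vartheta)$ for a unimodular hermitian form $h$ of signature $(1,1)$. We choose the sign of $h$ so that the kernel of $\int dx/y$ on $H_\RR$ is negative definite.

For any unimodular hermitian lattice $H$ of signature $(1,1)$, let $D(H)$ be the set of $\cE$-linear maps $Z:H\to\CC$ such that
\begin{itemize}
\item the kernel of $Z$ on $H_\RR$ is negative definite,
\item $Z(\delta)\neq0$ for all $\delta\in H$ with $h(\delta,\delta)=-1$.
\end{itemize}
Then $D(H)/\CC^*$ is a disc minus a discrete set. In particular $D(H)$ is connected.

\subsection{Lemma}\label{domain}
The set $D(H)$ consists of the non-zero multiples of the functionals $\gamma\mapsto\int_\gamma\Omega_\lambda$, continued analytically along all paths starting at $\lambda_0$.

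\ts
Let $Z$ be $\cE$-linear with negative definite kernel. Keep the complex structure of $H_\RR$ on $(\ker Z)^\perp$ and reverse it on $\ker Z$. This makes $H_\RR/H$ a principally polarised abelian surface with an automorphism $\xi$. If $Z$ is the period of $C_\lambda$, it is the Jacobian of $C_\lambda$.

If $Z(\delta)=0$ and $h(\delta,\delta)=-1$, then $H=\cE\delta\oplus\delta^\perp$ exhibits the surface as a product of polarised elliptic curves. Conversely, in such a product both factors are stable under $\xi$, and the lattice of one of them is generated by a vector of norm $-1$ in $\ker Z$. So $Z\in D(H)$ if and only if the surface is the Jacobian of a smooth curve. By the Torelli theorem this curve has an automorphism of order three without invariant one forms. Hence it is a $C_\lambda$. A path in $D(H)$ gives a path of such curves, and thus a path of values of $\lambda$. As $D(H)$ is connected, the lemma follows.
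\qed

\subsection{Cubic fibrations}\label{fibrations}
Let $V$ be a vector bundle on $\PP^1$ of rank $n\geq3$ and degree $-2$. Let $W\in H^0(S^3V^\vee)$, viewed as a function on the total space of $V$. We call $(V,W)$ {\em smooth} if the hypersurface $Y=\{W=0\}$ in the bundle of lines $\PP(V)$ is smooth. The fibres of $Y\to\PP^1$ may be singular.

Let $\cA(V,W)$ be the derived category of $\CC^*$-equivariant coherent matrix factorisations of $W$. The grading shift $g:E\mapsto E(1)$ is an autoequivalence, and $g^3\cong[2]$. The relative version of Orlov's theorem (\cite{BDFIK}, section 3) gives a semiorthogonal decomposition of $D^b(Y)$, linear over $\PP^1$, into $\cA(V,W)$ and $n-3$ copies of $D^b(\PP^1)$. So for smooth $(V,W)$ the dg category $\cA(V,W)$ is smooth, proper and idempotent complete.

The mirrors of the $X_\lambda$ are the categories $\cA=\cA(V,W)$ with $(V,W)$ smooth and
\begin{equation}\label{V}
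V=\cO(-1)^{2}\oplus\cO^{4}\qquad\mbox{or}\qquad V=\cO(-2)\oplus\cO^{5}.
\end{equation}
The second bundle is a specialisation of the first. For the first we have $h^0(S^3V^\vee)=112$, and the automorphism groups of $V$ and $\PP^1$ have dimensions $36$ and $3$. This leaves $73$ parameters.

\subsection{Proposition}\label{hodge}
The Serre functor of $\cA$ is $[3]$. The Hochschild homology of $\cA$ in degrees $-3,\ldots,3$ has dimensions
$$
1,\quad0,\quad73,\quad4,\quad73,\quad0,\quad1,
$$
and it vanishes in all other degrees. The numerical Grothendieck group $N(\cA)$ has rank at most four.

\ts
The total space of $V$ has dimension $7$, and its canonical bundle is generated by a form of weight $6$. By the formula for the Serre functor in \cite{FK}, that of $\cA$ is $(-6)[7]=[3]$.

Let $L$ be the tautological class on $\PP(V)$ and $f$ the class of a fibre. Then $L^6=2$, $L^5f=1$ and $K_Y=-3L$. The system $|L|$ maps $\PP(V)$ birationally onto a quadric in $\PP^7$. The non-trivial fibres are lines, lying over a $\PP^3$ or a $\PP^4$, so the map is semismall. Hence the Lefschetz hyperplane theorem holds for $Y\in|3L|$, see \cite{dCM}. Outside $H^5(Y)$ the cohomology is therefore of type $(p,p)$, with Betti numbers $1,2,2,2,2,1$. From
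$$
c(Y)=\frac{(1+L)^6+2fL(1+L)^5}{1+3L}
$$
we get $c_5(Y)=-21L^5-4fL^4$. So $e(Y)=-138$ and $b_5(Y)=148$.

We have $h^{5,0}=0$ and $\chi(\cO_Y)=1$. In $K_0(Y)$,
$$
[\Omega^1_Y]=[V^\vee(-L)]-[\cO]+[\cO(-2f)]-[\cO(-3L)].
$$
The four bundles have Euler characteristics $0,1,-1,-1$. Thus $\chi(\Omega^1_Y)=-1$, which gives $h^{1,4}=1$ and $h^{2,3}=73$. The three copies of $D^b(\PP^1)$ contribute $6$ to $\dim HH_0(Y)=10$, and $6$ to the rank of $N(Y)$, which is at most $10$.
\qed

\subsection{Stability conditions}\label{stab}
Stability conditions $\sigma=(Z,\cP)$ are always required to have the support property for a given homomorphism $v$ from $K_0$ to a lattice. This means that $\|v(E)\|\leq C|Z(E)|$ for semistable $E$. For $\cA$ the lattice is $N(\cA)$. We write $\phi^\pm(E)$ for the extreme phases of $E$, $m_\sigma(E)$ for its mass, and $d$ for the distance between slicings. We use three facts.
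\begin{enumerate}
\item[(S1)] Two stability conditions with the same central charge and $d<1$ are equal (\cite{B1}, Lemma 6.4).
\item[(S2)] Let $\epsilon<1/8$. If $|Z'(E)-Z(E)|<\sin(\pi\epsilon)|Z(E)|$ for all semistable $E$, then $Z'$ is the central charge of a stability condition at distance less than $\epsilon$ (\cite{B1}, Theorem 7.1, and \cite{B2}, Lemma 4.5).
\item[(S3)] The mass is subadditive on exact triangles (\cite{I}).
\end{enumerate}

A stability condition on $\cA(V,W)$ is {\em of Gepner type} if $g\cP(\phi)=\cP(\phi+2/3)$ for all $\phi$ and $Z\circ g=\xi Z$. These form a closed subset $\Gep$ of $\Stab$. By (S1) and (S2), near each of its points this subset is defined by the linear condition $Z\circ g=\xi Z$ alone. So it is a complex submanifold.

\subsection{Theorem}\label{main}
Let $(V,W)$ be any smooth pair with $V$ as in (\ref{V}), and let $\cA=\cA(V,W)$. There are an isomorphism
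$$
\mu\,:\,N(\cA)\otimes\QQ\,\longrightarrow\,H_3(X_{\lambda_0},\QQ),
$$
which takes the Euler form to a rational multiple of the intersection form, and a connected component $\cK$ of $\Gep(\cA)$, with the following property. The central charge is a covering map from $\cK$ onto the set of functionals
$$
E\,\longmapsto\,c\int_{\mu(E)}\Omega_\lambda ,
$$
where $c\in\CC^*$ and $\lambda$ runs over the universal cover of $\PP^1-\{0,1,\infty\}$.

In particular, there is a holomorphic map $\lambda\mapsto\sigma_\lambda$ from this universal cover to $\Stab(\cA)$ with $Z_{\sigma_\lambda}(E)=\int_{\mu(E)}\Omega_\lambda$. The central charge of every object is a solution of (\ref{pf}).

\medskip
The proof occupies the next two sections.

\section{A K3 surface with a Gepner symmetry}

\subsection{Classes and the Euler form}\label{classes}
Let $(V,W)$ be smooth of rank $n$, and let $o:\PP^1\to V$ be the zero section. The equivariant factorisations of $0$ on $\PP^1$ form the sum of three copies of $D^b(\PP^1)$, with Grothendieck group $K_0(\PP^1)[q]/(q^3-1)$. Taking the class of $o^*E$ and putting $q=\xi$, we obtain
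$$
v\,:\,K_0(\cA(V,W))\,\longrightarrow\,\Lambda:=K_0(\PP^1)\otimes\cE,\qquad v(gE)=\xi v(E).
$$
The lattice $\Lambda$ has rank four and does not depend on $(V,W)$. Since $\chi(E,o_*M)=\chi(o^*E,M)$, the map $v$ factors through the numerical Grothendieck group.

The Koszul resolution shows that $o^*o_*M$ has class $[M]\sum_k(-q)^{-k}[\wedge^kV^\vee]$. The sum vanishes at $q=1$. At $q=\xi$ it equals
$$
(1-\bar\xi)^n\,u,\qquad u=1+\frac{2[\cO_{\rm pt}]}{1-\xi},
$$
and $u$ is a unit in the ring $\Lambda_\QQ$. Thus $v$ is onto after tensoring with $\QQ$.

Suppose that the numerical Grothendieck group has rank at most four. Then $v$ identifies it rationally with $\Lambda_\QQ$, and it is spanned over $\QQ$ by the classes $o_*M$. Adjunction then gives
\begin{equation}\label{euler}
\chi(E,E')=\tfrac13\Tr\bigl((1-\bar\xi)^{-n}\,b(vE,vE')\bigr),\qquad b(x,y)=\chi(\PP^1,x^*yu^{-1}),
\end{equation}
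where $*$ is duality combined with complex conjugation. Note that $b$ does not depend on $(V,W)$.

From now on $\Gep(V,W)$ denotes the Gepner stability conditions with respect to $(\Lambda,v)$. Their central charges are $\ell\circ v$, with $\ell:\Lambda\to\CC$ an $\cE$-linear map. By Proposition \ref{hodge}, for $\cA$ this agrees with section \ref{stab}.

\subsection{The surface}\label{K3}
Let $V_0=\cO(-1)^2\oplus\cO$ and $W_0=y^3+c$. Here $y$ is the coordinate on the last summand and $c$ is a very general cubic on $\cO(-1)^2$. The hypersurface $S=\{W_0=0\}$ is the cyclic triple cover of $\PP^1\times\PP^1$ branched along a very general curve of bidegree $(3,3)$. It is a K3 surface with Picard lattice $U(3)$, see \cite{AS}. So $S$ has no $(-2)$-curves, and all fibres of the genus one fibration $S\to\PP^1$ are integral.

We have $\cA(V_0,W_0)\cong D^b(S)$, and $N(S)=U\oplus U(3)$ has rank four. By section \ref{classes}, $1+g+g^2=0$ on $N(S)$. Thus $N(S)$ is an $\cE$-module, and the Mukai pairing $-\chi$ equals $\Tr h$ for a hermitian form $h$ of signature $(1,1)$.

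The form $h$ has values in $\vartheta^{-1}\cE$, and $h(x,x)=x^2/2$ is an integer. So $\vartheta h$ induces an alternating form on the plane $N(S)/\vartheta N(S)$. If this form were non-zero, $N(S)$ would be unimodular at $3$, which it is not. Hence $h$ has values in $\cE$. The discriminant of $N(S)$ is then $9(\det h)^2$, so $h$ is unimodular.

An indefinite unimodular hermitian lattice of rank two over $\cE$ is a hyperbolic plane. Indeed, it has determinant $-1$, hence a primitive isotropic vector, and $\Tr:\cE\to\ZZ$ is onto. We may therefore fix an isometry $N(S)\cong H$. The vectors with $h(\delta,\delta)=-1$ are the $(-2)$-classes of $N(S)$.

We recall some results of \cite{B2}. Let $P(S)$ be the set of central charges with negative definite kernel. It has two components, exchanged by complex conjugation. Let $P^+(S)$ be the one containing the charges $(e^{B+i\omega},-)$ with $\omega$ ample.
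\begin{enumerate}
\item[(B1)] The distinguished component $\Stab^\dagger(S)$ is a covering of the set of charges in $P^+(S)$ which vanish on no $(-2)$-class.
\item[(B2)] For $\omega$ ample with $\omega^2>2$ there is $\sigma_{B,\omega}\in\Stab^\dagger(S)$ with charge $(e^{B+i\omega},-)$. Its heart is the tilt of ${\rm Coh}(S)$ at the slope $B\cdot\omega$. It is the only stability condition with this charge for which all points are stable of phase one.
\end{enumerate}

\subsection{Proposition}\label{K3prop}
There is a connected subset $\cT\subset\Stab^\dagger(S)$, consisting of stability conditions of Gepner type, such that the central charge is a covering map $\cT\to D(N(S))$.

\ts
We first show that $G=g(\cO_x)$ is, up to shift, a stable sheaf of dimension one on a fibre. As $g$ is linear over $\PP^1$, the object $G$ is supported on a fibre. It is simple and $\dim\Ext^1(G,G)=2$. Every non-zero sheaf $A$ supported on a fibre has $\chi(A,A)=0$, so $\dim\Ext^1(A,A)\geq2$. On a surface, the local-to-global spectral sequence for the cohomology sheaves gives
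$$
\sum_i\dim\Ext^1(H^i(G),H^i(G))\leq\dim\Ext^1(G,G).
$$
Hence $G$ is a shift of a sheaf, which we again call $G$. By semicontinuity the shift does not depend on $x$. The class of $G$ is not a multiple of the class of a point, because $1+g+g^2=0$.

If $A\subset G$ and $\Hom(A,G/A)=0$, then Mukai's inequality \cite{Mu} says that
$$
\dim\Ext^1(A,A)+\dim\Ext^1(G/A,G/A)\leq 2 .
$$
So $A=0$ or $A=G$. It follows that $G$ is pure and semistable, and that its stable factors are all isomorphic. Being simple, $G$ is stable.

Next, the charges in $P(S)$ with $Z\circ g=\xi Z$ form a connected set, and so do their conjugates. One of these two sets lies in $P^+(S)$. Let $\eta\in\{\xi,\bar\xi\}$ be its eigenvalue. Take $Z$ in it, normalised by $Z(\cO_x)=-1$. The vector representing $Z$ is an eigenvector of $g$ with non-real eigenvalue, hence isotropic. So $Z=(e^{B+i\omega},-)$ with $\omega$ in the positive cone, which is the ample cone.

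The class of a point spans an isotropic $\cE$-line. Adding to $Z$ multiples of the $\eta$-eigenfunctional which vanishes on this line changes $\omega^2$ by a non-constant real affine function. We may therefore assume that $\omega^2>8$. Note that $Z(G)=\pm\eta$ has modulus one.

We claim that $G$ is stable for $\sigma=\sigma_{B,\omega}$. Let $A\subset G$ be a non-zero proper subobject in the heart. Then $A$ is a sheaf, and the kernel of the map of sheaves $A\to G$ is torsion free. So the torsion $A_t$ of $A$ is a subsheaf of $G$. If $A=A_t$, its phase is less than that of $G$, by the stability of $G$.

Otherwise, stability of $G$ still gives $\re Z(A_t)\geq-1$. The sheaf $A/A_t$ is filtered by slope stable torsion free sheaves $A_j$ with $0<\im Z(A_j)\leq\im Z(G)<1$. Let $(r,c_1,s)$ be the Mukai vector of $A_j$. Its square is at least $-2$, so the Hodge index theorem gives
$$
\re Z(A_j)=\frac{c_1^2-2rs+r^2\omega^2-(c_1-rB)^2}{2r}\geq\frac{\omega^2}2-2>2 .
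$$
Thus $\re Z(A)>1\geq\re Z(G)$, while $0<\im Z(A)\leq\im Z(G)$. Again $A$ has smaller phase than $G$. This proves the claim.

So all points are stable, of one phase, for $g^{-1}\sigma$, whose central charge is $\eta Z$. By (B2), $g^{-1}\sigma$ is a rotation of $\sigma$. That is, $g\cP(\phi)=\cP(\phi+t)$ for some real $t$. From $g^3\cong[2]$ we get $t=2/3$ and $\eta=\xi$.

Hence $D(N(S))\subset P^+(S)$. Let $\cT$ be the connected component containing $\sigma$ of the preimage of $D(N(S))$ in $\Stab^\dagger(S)$. By (B1) it is a covering of $D(N(S))$. The conditions of Gepner type are open and closed in $\cT$, so they fill $\cT$.
\qed

\section{From the K3 surface to the fivefold}

All categories in this section are idempotent complete pretriangulated dg categories. The first lemma is a form of a theorem of Polishchuk \cite{P}, see also \cite{MMS}.

\subsection{Lemma}\label{induce}
Let $\cC$ be smooth and proper, and let $\cD$ be proper. Let $\Phi:\cC\to\cD$ have a left adjoint $L$ whose image split-generates $\cC$. Let $(Z,\cP)$ be a stability condition on $\cD$ with respect to $v$, and assume that $\phi^-(\Phi LA)\geq\phi^-(A)$ for all $A$. Then $(Z\circ\Phi,\Phi^{-1}\cP)$ is a stability condition on $\cC$ with respect to $v\circ\Phi$. The functor $\Phi$ preserves Harder-Narasimhan filtrations.

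\ts
Extend $\Phi$ and $L$ to the Ind-completions. There $\Phi$ preserves colimits and is conservative. The category $\cC$ has a generator of the form $LA_0$. As $\cC$ is smooth and proper, an Ind-object $M$ lies in $\cC$ if $\Hom^*(LA_0,M)$ is finite dimensional \cite{TV}. So $M\in\cC$ whenever $\Phi M\in\cD$.

Fix $\phi$. Consider the t-structures on the Ind-completions whose aisles are generated by $L\cP(>\phi)$ and by $\cP(>\phi)$ respectively. The functor $\Phi$ preserves the aisles by assumption, and their right orthogonals by adjunction. So it commutes with truncation. It follows that the truncations of an object of $\cC$ lie in $\cC$. Since $\Phi$ is conservative, the two halves of the resulting t-structure on $\cC$ are $\Phi^{-1}\cP(>\phi)$ and $\Phi^{-1}\cP(\leq\phi)$.

This gives the required vanishing of morphisms. Truncating $M$ at the finitely many phases of $\Phi M$ gives its Harder-Narasimhan filtration. The support property is inherited from $\cD$.
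\qed

\subsection{The category of arrows}\label{arrows}
Let $\cD'=\cD\otimes D^b(A_2)$ be the category of arrows $E=(A\to B)$ in $\cD$. Put
$$
e_0F=(0\to F),\qquad e_1F=(F\stackrel{\rm id}{\to}F),\qquad e_2F=(F\to0),
$$
$$
p_0E=B,\qquad p_1E=A,\qquad p_2E={\rm Cone}(A\to B)[-1].
$$
Extend these to all $k\in\ZZ$ by $e_{k+3}=e_k[1]$ and $p_{k+3}=p_k[-1]$. Then $p_k$ has left adjoint $e_k$ and right adjoint $e_{k+1}$. Moreover $p_ke_k=p_{k-1}e_k={\rm id}$, and the image of $e_k$ is the kernel of $p_{k+1}$. There is an exact triangle $e_0B\to E\to e_2A$. The Serre functor of $D^b(A_2)$ takes $e_k$ to $e_{k+1}$.

\subsection{Lemma}\label{product}
Let $\sigma=(Z,\cP)$ be a stability condition on $\cD$ with respect to $v$. There is a unique stability condition $\sigma'=(Z',\cP')$ on $\cD'$, with respect to $E\mapsto(v(A),v(B))$, such that
$$
Z'(A\to B)=Z(B)+\xi Z(A),\qquad e_k\cP(\phi)\subset\cP'(\phi+k/3)\quad\mbox{for all }k,\phi.
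$$
It depends continuously on $\sigma$.

\ts
For $0\leq t\leq2/3$ put $Z_t(A\to B)=Z(B)+e^{i\pi t}Z(A)$, and
$$
\psi_0=0,\qquad\psi_1=t/2,\qquad\psi_2=t,\qquad\psi_{k+3}=\psi_k+1 .
$$
Then $Z_t(e_kF)$ is a positive multiple of $e^{i\pi\psi_k}Z(F)$. Call a stability condition $(Z_t,\cP_t)$ {\em adapted} if $e_k\cP(\phi)\subset\cP_t(\phi+\psi_k)$ for all $k,\phi$. We need an adapted one for $t=2/3$.

Suppose that $(Z_t,\cP_t)$ is adapted and $E\in\cP_t(\phi)$. Applying the two adjunctions to the extreme factors of $p_kE$ gives
\begin{equation}\label{window}
p_kE\in\cP([\phi-\psi_{k+1},\,\phi-\psi_k]).
\end{equation}
So every Harder-Narasimhan factor of $A$ or $B$ contributes to $Z_t(E)$ a term whose phase is within $t/2$ of $\phi$. Therefore
\begin{equation}\label{mass}
|Z_t(E)|\geq\tfrac12\bigl(m_\sigma(A)+m_\sigma(B)\bigr).
\end{equation}

For $t=0$, let $\cP_0(\phi)$ consist of the arrows with $A,B\in\cP(\phi)$. This is a slicing, because every t-structure on $\cD$ induces a termwise t-structure on $\cD'$. It defines an adapted stability condition.

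Now suppose that we have an adapted condition at $t_0$. Put $\epsilon=1/10$ if $t_0=0$, and $\epsilon=\min(1/10,t_0/4)$ otherwise. Let $t>t_0$ with $2\pi(t-t_0)<\sin(\pi\epsilon)$. By (\ref{mass}) and (S2) there is a stability condition $(Z_t,\cP_t)$ at distance less than $\epsilon$. We show that it is adapted. Then $t=2/3$ is reached in finitely many steps.

Let $F\in\cP(\phi)$ and $k\in\{0,1,2\}$. It suffices to show that $e_kF$ is $\cP_t$-semistable. If it is not, let $E\to e_kF\to Q$ be the triangle in which $E$ is the first Harder-Narasimhan factor. Then $Z_t(E)$ has larger phase than $Z_t(e_kF)$. In what follows the $\psi_j$ are taken at $t_0$. The $\cP_{t_0}$-phases of $E$ and $Q$ are within $2\epsilon$ of $\phi+\psi_k$. By (\ref{window}), for all $j$,
\begin{equation}\label{window2}
p_jE,\;p_jQ\,\in\,\cP\bigl((\phi+\psi_k-\psi_{j+1}-2\epsilon,\;\phi+\psi_k-\psi_j+2\epsilon)\bigr).
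\end{equation}

Assume first that $(t_0,k)\neq(0,1)$. For $j=k+1$ this interval has length at most one, while $p_{k+1}Q=p_{k+1}E[1]$. So both objects vanish, and $E=e_kE'$, $Q=e_kQ'$. Taking $j=k$ and $j=k-1$ shows that the phases of $E'$ and $Q'$ are within $2\epsilon$ of $\phi$. The triangle $Q'[-1]\to E'\to F$ then gives $\phi^+(E')\leq\phi$. Hence the phase of $Z_t(E)$ is at most that of $Z_t(e_kF)$, a contradiction.

Now let $t_0=0$ and $k=1$. After a rotation we may assume $\phi=0$. Write $E=(A\to B)$ and $Q=(A'\to B')$. By (\ref{window2}) all four objects have phases in $(-2\epsilon,2\epsilon)$. As before, $\phi^+(A)\leq0$ and $\phi^+(B)\leq0$ when these objects are non-zero. The cone of $A\to B$ has phases $>-2\epsilon$. It equals ${\rm Cone}(A'\to B')[-1]$, so it also has phases $<2\epsilon$. Thus $\re(Z(B)-Z(A))\geq0$, and
$$
\im\bigl(e^{-i\pi t/2}Z_t(E)\bigr)=\cos\tfrac{\pi t}2\,\im\bigl(Z(A)+Z(B)\bigr)-\sin\tfrac{\pi t}2\,\re\bigl(Z(B)-Z(A)\bigr)\leq0 .
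$$
This is again a contradiction, and existence is proved.

Finally, let $\sigma_1',\sigma_2'$ be adapted, at $t=2/3$, to $\sigma_1,\sigma_2$. From (\ref{window}) and the triangle $e_0B\to E\to e_2A$ we get
$$
d(\sigma_1',\sigma_2')\leq\tfrac13+d(\sigma_1,\sigma_2).
$$
With (S1) this gives uniqueness. If $\sigma_2$ is close to $\sigma_1$, then (S1) shows that $\sigma_2'$ is the small deformation of $\sigma_1'$ given by (S2). This gives continuity.
\qed

\subsection{Proposition}\label{moves}
Let $(V,W)$ and $(V',W')$ be smooth pairs, related in one of the following ways:
\begin{enumerate}
\item[(i)] $V'=V\oplus\cO$ and $W'=W+y^3$;
\item[(ii)] $V'$ is the kernel of a surjection $V\to\cO$ and $W'=W|_{V'}$.
\end{enumerate}
Then there is a continuous map $\Gep(V,W)\to\Gep(V',W')$, $\sigma\mapsto\bar\sigma$, which preserves the functional $\ell$ on $\Lambda$. Moreover, there are a functor $R:\cA(V,W)\to\cA(V',W')$ and constants $c\in\QQ(\xi)^*$, $C>0$ such that, for all $\sigma$ and $E$,
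$$
v(RE)=c\,v(E),\qquad m_{\bar\sigma}(RE)\leq C\,m_\sigma(E).
$$

\ts
It suffices to preserve $\ell$ up to a fixed non-zero factor, since this can be corrected by the action of $\CC$ on stability conditions. Put $\cD=\cA(V,W)$ and $\cC=\cA(V',W')$.

(i) Let $\Gamma=\{(s,t)\in(\CC^*)^2:s^3=t^3\}$, with $s$ scaling $V$ and $t$ scaling $y$. Let $\cD'$ be the idempotent completion of the category of $\Gamma$-equivariant factorisations of $W'$. By the Thom-Sebastiani theorem (\cite{BFK}, section 5), $\cD'$ is the tensor product of $\cD$ with the graded factorisations of $y^3$. The latter category is $D^b(A_2)$, with Serre functor $(-1)[1]$.

So $\cD'$ is the category of arrows of section \ref{arrows}. We can take $e_0F$ to be the product of $F$ with the residue field. Twisting by the character $(1,0)$ of $\Gamma$ takes $e_kF$ to $e_k(gF)$. Twisting by $(0,1)$ takes $e_kF$ to $e_{k+2}F$. Let $\sigma'$ be given by Lemma \ref{product}. By the uniqueness in that lemma, each of the two twists raises the phases of $\sigma'$ by $2/3$.

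Let $L:\cD'\to\cC$ be restriction to the diagonal $\CC^*\subset\Gamma$, which has index three. Let $\Phi$ be induction, which is adjoint to $L$ on both sides. Then
$$
\Phi LE=E\oplus E(1,-1)\oplus E(2,-2),
$$
and this has the same phases as $E$. The object $L\Phi M$ is the sum of the three translates of $M$ under $y\mapsto\xi y$. So it contains $M$ as a summand, and $v(L\Phi M)=3v(M)$. Thus Lemma \ref{induce} gives a stability condition $\bar\sigma$ on $\cC$. It is of Gepner type because $\Phi(gM)=(\Phi M)(1,0)$.

For $E=(A\to B)$ we have $v(LE)=(1-\bar\xi)(v(B)+\xi v(A))$. Hence $\bar\sigma$ has central charge $3(1-\bar\xi)^{-1}\ell\circ v$, and it has the support property for $v$. We take $R=Le_0$. Then $v(RE)=(1-\bar\xi)v(E)$ and $m_{\bar\sigma}(RE)=3m_\sigma(E)$.

(ii) Let $j:V'\to V$ be the inclusion of total spaces, and put $\Phi=j_*$, $L=j^*$. As $V'$ is cut out by one function of weight one, there are exact triangles
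$$
E\to\Phi LE\to E(-1)[1],\qquad M(-1)[1]\to L\Phi M\to M .
$$
The functor $(-1)[1]$ raises phases by $1/3$. So the first triangle gives $\phi^-(\Phi LE)\geq\phi^-(E)$.

The second triangle gives a map $\tau:M\to M(-1)[2]=M(2)$ whose cone lies in the image of $L$. The cone of the iterate $\tau^{3k}:M\to M[4k]$ is therefore an extension of objects in the image of $L$. As $\cC$ is proper, this iterate vanishes for large $k$, and then $M[1]$ is a summand of its cone. So the image of $L$ split-generates $\cC$.

Now Lemma \ref{induce} applies, and the result is of Gepner type because $\Phi$ commutes with $g$. We have $v(LE)=v(E)$. The second triangle then gives $v(\Phi M)=(1-\bar\xi)v(M)$, which settles the central charge and the support property. We take $R=L$. By (S3), $m_{\bar\sigma}(RE)=m_\sigma(\Phi LE)\leq2m_\sigma(E)$.

In both cases continuity follows from Lemma \ref{product} and from the fact that passing to $\Phi^{-1}\cP$ does not increase $d$.
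\qed

\subsection{Proof of Theorem \ref{main}}
We first connect $(V_0,W_0)$ to $(V,W)$ by the moves of Proposition \ref{moves}. There is an exact sequence
$$
0\to\cO(-2)\to\cO(-1)^2\to\cO\to0 .
$$
So either bundle in (\ref{V}) embeds in $V_0\oplus\cO^m$ with trivial quotient, for $m=3$ or $4$. Let $W_1=W_0+y_1^3+\cdots+y_m^3$. The map $S^3H^0(V^\vee)\to H^0(S^3V^\vee)$ is onto, and its source is spanned by cubes. Hence
$$
W-W_1|_V=l_1^3+\cdots+l_k^3,\qquad l_j\in H^0(V^\vee).
$$
Using the $l_j$ as further coordinates, we embed $V$ in $V_2=V_0\oplus\cO^{m+k}$, again with trivial quotient. Then $W$ is the restriction of $W_2=W_0+y_1^3+\cdots+y_{m+k}^3$.

The pair $(V_2,W_2)$ is smooth, and it arises from $(V_0,W_0)$ by moves of type (i). Now cut $V_2$ by a general linear form vanishing on $V$. The new hypersurface is smooth away from $Y$ by Bertini's theorem. It is smooth along $Y$ because $Y$ is smooth. Repeating this, we reach $(V,W)$ by moves of type (ii).

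Define $\mu$ as the composition
$$
N(\cA)_\QQ\;\cong\;\Lambda_\QQ\;\cong\;N(S)_\QQ\;\cong\;H_\QQ\;\cong\;H_3(X_{\lambda_0},\QQ),
$$
where the first two maps are given by $v$. We have $(1-\bar\xi)^3=3\vartheta$. Comparing (\ref{euler}) for $n=3$ and $n=6$ shows that the Euler form of $\cA$ becomes $-\frac13\Tr(h/\vartheta)$. This is a rational multiple of the intersection form.

Propositions \ref{K3prop} and \ref{moves} give a continuous map $\cT\to\Gep(\cA)$ which, under these identifications, preserves central charges. Let $\cK$ be its image. It is connected. It is open in $\Gep(\cA)$, since the central charges are local coordinates on both spaces. We now show that it is closed.

Let $\sigma_n\in\cK$ be the image of $\tau_n\in\cT$, and suppose that $\sigma_n\to\sigma$ in $\Gep(\cA)$. Let $Z_n$ and $Z$ be the central charges, viewed as functionals on $N(S)$. The masses for $\sigma_n$ and $\sigma$ are uniformly comparable for large $n$ (\cite{B1}, Proposition 8.1). So the support property of $\sigma$ gives $c_0>0$ with
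$$
m_{\sigma_n}(M)\geq c_0\|v(M)\|\qquad\mbox{for all }M\in\cA\mbox{ and }n\gg0 .
$$

Let $\delta\in N(S)$ be primitive with $\delta^2\geq-2$. There is a $\tau_n$-semistable object $E$ of class $\delta$. For general stability conditions in $\Stab^\dagger(S)$ this is \cite{BM}, Theorem 2.15, and an object which is semistable in a chamber stays semistable on its boundary. Apply to $E$ the composition $R$ of the functors in Proposition \ref{moves}. We obtain
$$
c_1\|\delta\|\leq m_{\sigma_n}(RE)\leq C\,m_{\tau_n}(E)=C\,|Z_n(\delta)|,
$$
with positive constants independent of $n$ and $\delta$. In the limit, $c_1\|\delta\|\leq C|Z(\delta)|$. So $Z$ vanishes on no $(-2)$-class. Rational directions are dense in the cone $\{x^2\geq0\}$, so the kernel of $Z$ is negative definite. Thus $Z\in D(N(S))$.

Choose a neighbourhood of $\sigma$ in $\Gep(\cA)$ which maps isomorphically onto a small ball $U\subset D(N(S))$. Each sheet of $\cT$ over $U$ gives a continuous section $U\to\Gep(\cA)$. Two continuous sections which agree at one point agree on all of $U$. For large $n$, the section through $\sigma_n$ therefore passes through $\sigma$. Hence $\sigma\in\cK$.

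So $\cK$ is a connected component of $\Gep(\cA)$. Over any such ball $U$ it is a disjoint union of these sections, so it is a covering of $D(N(S))=D(H)$. By Lemma \ref{domain} this is the set of functionals in the theorem. The map $\lambda\mapsto\sigma_\lambda$ is a lift of the period map to this covering.
\qed

\section{Remarks}

\subsection{No large volume limit}
An autoequivalence of $\cA$ which preserves $\cK$ preserves the $\cE$-linear central charges. So it acts $\QQ(\xi)$-linearly on the plane $N(\cA)_\QQ$. If this action $U$ is unipotent, then $(U-1)^2=0$. Hence no such autoequivalence acts like the tensor product with an ample line bundle on a threefold. This is how the absence of maximal unipotent monodromy shows up on the mirror.

It also explains what replaces the usual recipe. No single solution of (\ref{pf}) is distinguished. Instead, each object of $\cA$ determines a solution, namely its central charge.

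\subsection{The Fukaya category}\label{fuk}
Apply the construction of \cite{SS} to the exponents $(3,3,3)$, $(2,3,6)$, $(2,3,6)$ and the largest admissible lattice. On the symplectic side it gives a crepant resolution $X$ of
$$
E^3/\{(a,b,c)\in\mu_3\times\mu_6\times\mu_6\,:\,abc=1\},
$$
where $E=\CC/\cE$. Dividing first by the elements $(1,b,b^{-1})$ shows that $X$ is birational to $(S'\times E)/\mu_3$. Here $S'$ is the elliptic K3 surface $y^2=x^3+t^5(t-1)^4$. The curves fixed by $x\mapsto\xi x$ on $S'$ are five rational curves, so this is Rohde's construction with $h^{2,1}=1$.

On the algebraic side the construction gives sextics $W_b$ in variables of weights $1,1,2,2,2,2,2,3,3$. Suppose that $W_b$ has an isolated critical point. Kn\"orrer periodicity removes the two variables of weight three. The McKay correspondence for $\pm1$, acting on the two variables of weight one, then identifies the graded factorisations of $W_b$ with one of our categories, with $V=\cO(-2)\oplus\cO^5$.

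Sheridan and Smith prove that these factorisations form the split-closed derived Fukaya category of $X$, for the K\"ahler classes they consider. Their proof assumes certain foundational properties of the Fukaya category, which here has to include immersed Lagrangians. The Novikov field is abstractly isomorphic to $\CC$. So, under their assumptions, Theorem \ref{main} gives stability conditions on the Fukaya category of $X$, parametrised by the universal cover of the whole $\lambda$-line. We have not shown that $\mu$ then sends a Lagrangian to its homology class.

\end{document}
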